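\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\Gm{\Gamma}
\newcommand\gm{\gamma}
\newcommand\om{\omega}
\newcommand\ph{\varphi}
\newcommand\cD{\mathcal D}
\newcommand\cP{\mathcal P}
\newcommand\cK{\mathcal K}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\db{\bar\partial}
\newcommand\cp{\mathrm{cp}}
\newcommand\rd{\mathrm{rd}}
\newcommand\Ad{\mathrm{Ad}}
\newcommand\ad{\mathrm{ad}\,}
\newcommand\rmrk[1]{\medskip\par\noindent\emph{#1. }}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Eichler cocycles and cup product on bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gm$ be a lattice acting on a bounded symmetric domain of dimension $n$. We determine the cup product of the Eichler cocycle and the Knopp cocycle of two holomorphic automorphic forms with arbitrary real weights. The completed tensor product in which it takes its values has no higher homology. Its coinvariants are dual to a space of automorphic kernels in two variables, and every Maass form or Eisenstein series extends to such a kernel. The cup product is injective, and its values on these kernels are the triple products and Rankin--Selberg integrals. The constant function gives Haberland's formula. For unequal weights the problem was left open by Bruggeman and Choie, already for the modular group.

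The same method gives an Eichler isomorphism in several variables: in every real weight the cusp forms make up a parabolic cohomology group in degree $n$. This includes Hilbert and Siegel modular forms of low or half-integral weight, for which there is no coefficient system of finite dimension.
\end{abstract}

\maketitle

\section{Introduction}

The periods $\int f(z)\,(z-t)^{r-2}\,dz$ of a cusp form of weight $r$ on a Fuchsian group form a cocycle. Its values are polynomials if $r\in\ZZ_{\ge2}$ (Eichler \cite{Ei}), and lie in a module of infinite dimension for other real weights (Knopp \cite{Kn}). For suitable modules these cocycles account for all parabolic cohomology \cite{KM,Ne,BCD}. Haberland \cite{Ha} wrote the Petersson scalar product as a cup product of polynomial cocycles, and Bruggeman and Choie \cite{BC} carried this over to real weights.

Bruggeman and Choie define the cup product of the Eichler cocycle of a form $f_1$ and the conjugate, or Knopp, cocycle of a form $f_2$ for every pair of weights. It is a coinvariant in a tensor product of two large modules. They evaluate one linear form on it, which exists only if the weights and multiplier systems agree. Three questions remain. What is the space of coinvariants? Is the cup product non-zero? What does it tell about $f_1$ and $f_2$? We answer them, with the tensor product completed in the first question, for all lattices on all bounded symmetric domains.

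In several variables the cohomological description of the cusp forms themselves is a problem as well. Coefficients of finite dimension are available only in sufficiently large integral weights \cite{MM}. They miss Hilbert modular forms of partial weight one, Siegel modular forms of degree $g$ and weight at most $g$, and all forms of non-integral weight. We obtain an isomorphism that has no exceptions.

\medskip
Let $D\subset\CC^n$ be a bounded symmetric domain, $G$ the identity component of its automorphism group, and $\Gm\subset G$ a lattice. We write $dz=dz_1\wedge\dots\wedge dz_n$. For an automorphy factor $j$ of real weight, with unitary multiplier system, $M(j)$ and $S(j)$ denote the spaces of entire forms and of cusp forms. Precise definitions are in Section~\ref{sect-def}.

Let $\cP$ be the space of holomorphic functions on $D$ with polynomial growth at the boundary, with the action for which
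\[ \gm^*(f\ph\,dz)=f\cdot(\ph|\gm)\,dz\qquad(f\in M(j),\ \ph\in\cP). \]
Let $\cD$ be its dual. The \emph{Eichler cocycle} of $f$ is given by the periods of the closed $\cD$-valued $n$-form
\begin{equation}\label{omf}
\om_f:\ \ph\longmapsto f(z)\,\ph(z)\,dz .
\end{equation}
Its complex conjugate is the \emph{Knopp cocycle}. For $n=1$ and $r\notin\ZZ_{\ge2}$, evaluation on the functions $\ph(z)=(z-t)^{r-2}$ identifies $\cD$ with the module ${}^-\cD^\infty_{v,2-r}$ of \cite{BC}, and gives the usual cocycle.

For two automorphy factors $j_1$, $j_2$ we let $\cP_{12}$ be the corresponding space of functions $\Phi(z,w)$ on $D\times D$ that are holomorphic in $z$ and antiholomorphic in $w$. Its dual $\cD_{12}$ is the completion of $\cD_1\otimes\overline{\cD}_2$ that we use. The elements of
\[ \cK=\cP_{12}^{\,\Gm} \]
are the \emph{automorphic kernels}. Each $\Phi\in\cK$ gives a linear form $[\Phi,\cdot\,]$ on the space of coinvariants $(\cD_{12})_\Gm=H^{2n}_p(\Gm;\cD_{12})$. The cup product of the Eichler cocycle of $f_1\in M(j_1)$ and the Knopp cocycle of $f_2\in S(j_2)$ is an element $\cp(f_1,f_2)$ of this space.

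\begin{thm}\label{thm-cup}
Let $\Gm$ be a lattice in $G$, and let $j_1$ and $j_2$ have arbitrary real weights.
\begin{enumerate}
\item[i)] $H^i_p(\Gm;\cD_{12})=0$ for $i\ne2n$, and the pairing with $\cK$ is a bijection from $(\cD_{12})_\Gm$ to the continuous dual of $\cK$. In particular, an element of $\cD_{12}$ is a finite sum $\sum(1-\gm)\lambda_\gm$ if and only if it vanishes on all automorphic kernels.
\item[ii)] For $f_1\in M(j_1)$, $f_2\in S(j_2)$ and $\Phi\in\cK$
\begin{equation}\label{Hab}
[\Phi,\cp(f_1,f_2)]=\int_{\Gm\backslash D}f_1(z)\,\overline{f_2(z)}\,\Phi(z,z)\;dz\wedge d\bar z .
\end{equation}
\item[iii)] The cup product $M(j_1)\otimes\overline{S(j_2)}\to(\cD_{12})_\Gm$ is injective.
\item[iv)] Every Maass form $u$ of type $(j_1,j_2)$, cuspidal or not, has the form $u(z)=\Phi_u(z,z)$ for a unique $\Phi_u\in\cK$.
\end{enumerate}
\end{thm}

Thus one coinvariant carries the Petersson scalar product, the Rankin--Selberg integrals at all complex parameters, and the triple products of $f_1$ and $\bar f_2$ with all Maass cusp forms of the complementary weight.

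For the second result we denote by $H^q_\rd(j)$ the $\db$-cohomology of the $(0,q)$-forms on $D$ that transform according to $j$ and decrease rapidly on $\Gm\backslash D$, together with their derivatives. So $H^0_\rd(j)=S(j)$.

\begin{thm}\label{thm-Ei}
For every lattice $\Gm$ in $G$ and every real weight, $f\mapsto[\om_f]$ is an isomorphism
\[ S(j)\ \longrightarrow\ H^n_p(\Gm;\cD). \]
Furthermore, $H^i_p(\Gm;\cD)=0$ for $i<n$, and $H^{n+q}_p(\Gm;\cD)\cong H^q_\rd(j)$ for $q\ge0$.
\end{thm}

The construction \eqref{omf} commutes with translation by $G$. So the isomorphism respects Hecke operators whenever they are defined.

Knopp \cite{Kn} conjectured, and Knopp and Mawi \cite{KM} proved, that $H^1(\Gm;\cP)\cong\overline{S(j)}$ if $n=1$. Theorem~\ref{thm-Ei} and a theorem of Harris \cite{Har} give the analogue in several variables.

\begin{cor}\label{cor-Kn}
Suppose that $\Gm$ is cocompact, or that $\Gm$ is arithmetic and $j$ is an algebraic automorphy factor. Then $H^q(\Gm;\cP)$ is dual to $H^{n-q}_\rd(j)$. It has finite dimension, and vanishes for $q>n$. The Knopp cocycles give a conjugate linear bijection $S(j)\to H^n(\Gm;\cP)$.
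\end{cor}

Formula \eqref{Hab} is quickly proved once the cocycles are written as differential forms. The main work is the computation of the cohomology groups. We resolve $\cD$ and $\cD_{12}$ by Dolbeault complexes of rapidly decreasing forms, and show that the terms of these complexes are acyclic for $\Gm$, in spite of the cusps. What sets the mixed case apart is a $G$-invariant strictly plurisubharmonic function on the product of $D$ and its conjugate.

We treat only scalar weights. In Theorem~\ref{thm-cup} the form $f_1$ has moderate growth, whereas \cite{BC} allows arbitrary growth. Unlike the two theorems, Corollary~\ref{cor-Kn} is not proved here for all real weights on non-compact quotients.

\rmrk{Earlier work}
For $n=1$ the isomorphism in Theorem~\ref{thm-Ei} is due to Bruggeman, Choie and Diamantis \cite[Theorem~B]{BCD}, if $r\notin\ZZ_{\ge2}$. For cocompact $\Gm$ and integral weights it can be extracted from the work of Bunke and Olbrich \cite{BO}. Deitmar and Hilgert \cite{DH} compute the cuspidal part of the cohomology of arithmetic groups with coefficients of infinite dimension. The point of Theorem~\ref{thm-Ei} is that the whole group is determined. Parabolic cohomology classes of Maass forms in rank one are studied in \cite{BLZ,BCMP}.

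Several of our tools are taken from elsewhere. The passage from rapid decay to compact support follows Borel \cite{Bo}. The height function combines ideas of Raghunathan \cite{Ra68} and of Kazhdan and Margulis \cite{KaM}. Invariant plurisubharmonic functions on complex crowns occur in \cite{BHH}, and the holomorphic extension of Maass forms to the crown is due to Kr\"otz and Stanton \cite{KS}. We need this extension in real weights and with a growth estimate, and derive it from Berezin's transform \cite{Be}. For the modular group, a deformation of the fundamental domain into a product of two paths underlies \cite{Ha} and \cite{BC}, and is used for general modular integrals in \cite{BCEHM}.

\rmrk{Overview of the paper}
Section~\ref{sect-def} sets up the modules and the cocycles. Section~\ref{sect-cp} proves parts ii) and iii) of Theorem~\ref{thm-cup}. Section~\ref{sect-dual} states a duality theorem, whose proof is postponed to Section~\ref{sect-proof}. From it we deduce in Section~\ref{sect-coinv} part i) of Theorem~\ref{thm-cup}, Theorem~\ref{thm-Ei} and Corollary~\ref{cor-Kn}. Section~\ref{sect-RS} proves part iv) and returns to the modular group.

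\section{Modular forms and cohomology}\label{sect-def}

\rmrk{Domains}
For the following facts see \cite{FK}. We take $D=D_1\times\dots\times D_m$, with each $D_i$ irreducible and in its circled realization. Let $K$ be the stabilizer of $0$ in $G$, and $d(\cdot,\cdot)$ the Bergman distance. The Bergman kernel of $D_i$ is a constant multiple of $h_i(z,w)^{-p_i}$. Here $h_i$ is a polynomial in $z$ and $\bar w$ without zeros on $D_i\times D_i$, and $h_i(z,0)=1$. For the unit disk $h_1=1-z\bar w$ and $p_1=2$.

For $r\in\RR^m$ we put $h^r=\prod h_i^{r_i}$. A scalar exponent stands for a vector with equal coordinates, and $h^r(z)$ means $h^r(z,z)$. We have
\begin{equation}\label{htr}
h^r(gz,gw)=a^r(g,z)\,\overline{a^r(g,w)}\;h^r(z,w),\qquad a^r=\prod_i J_i^{r_i/p_i},
\end{equation}
where $J_i(g,z)$ is the Jacobian determinant on $D_i$. The function $a^r$ is a cocycle on the universal covering group $\tilde G$. On $G$ it is determined up to a constant of absolute value one. We write $J=a^p$.

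In polar coordinates $h(z)=\prod_l(\cosh t_l)^{-2}$, while $d(0,z)$ is a Euclidean norm of $(t_l)$. So the function $\ell(z)=-\log h(z)\ge0$ satisfies $1+\ell(z)\asymp1+d(0,z)$, and its gradient is bounded away from zero outside a compact set. The form $i\partial\db\ell$ is an invariant K\"ahler form. By \eqref{htr} the function
\[ \delta(z,w)=\log\frac{|h(z,w)|^2}{h(z)\,h(w)} \]
is $G$-invariant. Since $\delta(z,0)=\ell(z)$, we have $\delta\ge0$ and $1+\delta\asymp1+d$.

Derivatives are always covariant derivatives. They can be estimated by moving the point to the origin and taking ordinary derivatives there.

\begin{lem}\label{lem-delta}
All derivatives of $\delta$ of positive order are bounded on $D\times D$. There are $c,C>0$ such that
\begin{equation}\label{hbound}
c\,h(z)^C\le|h_i(z,w)|\le C\qquad(z,w\in D).
\end{equation}
\end{lem}

\begin{proof}
By invariance it suffices to consider $\delta(z,gw)$ for $z$ and $w$ near $0$, uniformly in $g$. With $b=g^{-1}0$ the relation $\delta(gw,0)=\delta(w,b)$ reads
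\begin{equation}\label{hg}
h(gw)=h(w)\,h(b)\,|h(w,b)|^{-2}.
\end{equation}
Hence
\[ \delta(z,gw)=2\,\mathrm{Re}\log h(z,gw)+2\,\mathrm{Re}\log h(w,b)+\ell(z)+\ell(w)+\ell(b). \]
For small $z$ the polynomial $h(z,\cdot)$ is uniformly close to $1$ on $D$. So the two logarithms are uniformly bounded holomorphic functions of $(z,\bar w)$ and of $w$, respectively, and Cauchy's estimates apply.

For \eqref{hbound} we may assume that $D$ is irreducible. Then we use
$|h(z,w)|^2=h(z)\,e^{\delta(z,w)-\delta(0,w)}\ge h(z)\,e^{-Cd(0,z)}$.
\end{proof}

\rmrk{Height functions}
A \emph{height function} for a discrete group $\Lambda\subset G$ is a smooth $\Lambda$-invariant function $\beta\ge0$ on $D$ with three properties: it is proper on $\Lambda\backslash D$, its derivatives of positive order are bounded, and $|\nabla\beta|\ge c$ on $\{\beta\ge R\}$ for some $c,R>0$. Descent along the gradient shows that
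\[ 1+\beta(x)\asymp1+d(x,\Lambda0). \]
For the trivial group $\ell$ is a height function.

\begin{lem}\label{lem-height}
Every lattice $\Gm$ in $G$ has a height function.
\end{lem}

\begin{proof}
The group $\Gm$ has finite index in a product of irreducible lattices, and we can add height functions of the factors. So let $\Gm$ be irreducible. If it is cocompact we take $\beta=0$. If $G$ has real rank one there is an invariant family of disjoint horoballs with cocompact complement \cite{GR}. We take for $\beta$ the depth in these horoballs, cut off smoothly near their boundaries.

In the remaining case $\Gm$ is arithmetic \cite{Ma} and not cocompact. So it preserves a lattice $\mathfrak l$ in the Lie algebra $\mathfrak g$ with $[\mathfrak l,\mathfrak l]\subset\mathfrak l$. We give $\mathfrak g$ the Euclidean norm defined by the Cartan involution, fix $\nu>\dim\mathfrak g$, and put
\[ E(g0)=\sum_{0\ne v\in\mathfrak l_g}|v|^{-\nu},\qquad\mathfrak l_g=\Ad(g^{-1})\,\mathfrak l . \]
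Each derivative of a term is bounded by a constant times that term. Hence the derivatives of $\log E$ are bounded. Let $\varepsilon$ be the length of the shortest non-zero vector in $\mathfrak l_g$. Then $E\ge\varepsilon^{-\nu}$. By Mahler's criterion and \cite[Theorem~1.13]{Ra72}, $\varepsilon\to0$ as $g$ leaves the compact sets of $\Gm\backslash G$. So $E$ is proper.

Call $v\in\mathfrak l_g$ short if the operator norm of $\ad v$ is at most $1/2$. A sufficiently long product of such operators preserves $\mathfrak l_g$ and maps a basis of it to vectors of length less than $\varepsilon$, so it is zero. The short vectors therefore generate a Lie algebra that consists of nilpotent elements. Such an algebra lies in $\Ad(\kappa)\mathfrak n$ for some $\kappa\in K$, where $\mathfrak g=\mathfrak k+\mathfrak a+\mathfrak n$ is an Iwasawa decomposition. Fix $H\in\mathfrak a$ on which all positive roots are at least $1$. Along the geodesic $t\mapsto g\exp(t\,\Ad(\kappa)H)\,0$, each short term $|v|^{-\nu}$ has derivative at least $\nu|v|^{-\nu}$ at $t=0$. By a packing argument the other terms and their derivatives contribute $O(\varepsilon^{-\dim\mathfrak g})=o(E)$. So $|\nabla\log E|$ is bounded away from zero when $\varepsilon$ is small. We take $\beta=\log E+\text{const}$.
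\end{proof}

From now on $\beta$ is a fixed height function for $\Gm$.

\rmrk{Modular forms}
An \emph{automorphy factor of weight} $r\in\RR^m$ is a cocycle $j(\gm,z)$ on $\Gm$ of the form $v(\gm)\,a^{-r}(\gm,z)$ with $|v(\gm)|=1$. If $f$ is holomorphic on $D$ and $f(\gm z)=j(\gm,z)f(z)$, then $|f|\,h^{r/2}$ is $\Gm$-invariant. We write $f\in M(j)$ if this function is $O(e^{N\beta})$ for some $N$, and $f\in S(j)$ if it is $O(e^{-N\beta})$ for all $N$. These are the usual entire forms and cusp forms. By Cauchy's estimates their derivatives obey the same bounds.

\rmrk{Modules}
Put $k=p-r$. The space $\cP$ consists of the holomorphic functions $\ph$ on $D$ for which one of the norms $\sup|\ph|\,h^N$ is finite. It has the right action
\[ (\ph|\gm)(z)=(jJ)(\gm,z)\,\ph(\gm z). \]
The space $\cD$ consists of the linear forms on $\cP$ that are continuous for each of these norms. With the dual norms it is a Fr\'echet space, with the left action $(\gm\lambda)(\ph)=\lambda(\ph|\gm)$.

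Let $D^-$ be $D$ with the opposite complex structure. Then $\cP_{12}$ and $\cD_{12}$ are the same spaces for the bounded symmetric domain $D\times D^-$, with the diagonal action
\[ (\Phi|\gm)(z,w)=(j_1J)(\gm,z)\,\overline{(j_2J)(\gm,w)}\;\Phi(\gm z,\gm w). \]
Applying one functional in each variable gives a continuous equivariant bilinear map $\cD_1\times\overline\cD_2\to\cD_{12}$.

We call a Fr\'echet $\Gm$-module $V$ \emph{moderate} if for each continuous seminorm $\sigma$ there are a continuous seminorm $\sigma'$ and $A>0$ such that $\sigma(\gm\lambda)\le e^{Ad(0,\gm0)}\sigma'(\lambda)$. The modules $\cD$ and $\cD_{12}$ are moderate.

\rmrk{Parabolic cohomology}
For a Fr\'echet $\Gm$-module $V$, the smooth $V$-valued forms on $D$ with $\gm^*\om=\gm\,\om$ compute $H^*(\Gm;V)$. Those with compact support modulo $\Gm$ form a complex $\Omega_c(V)$, whose cohomology we call $H^*_p(\Gm;V)$. For $n=1$ this is the cohomology of $\Gm$ relative to the stabilizers of the cusps. Poincar\'e duality gives
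\begin{equation}\label{PD}
H^i_p(\Gm;V)\cong H_{2n-i}(\Gm;V),\qquad H^{2n}_p(\Gm;V)\cong V_\Gm=V\Big/\sum_\gm(1-\gm)V .
\end{equation}
A continuous invariant linear form $\Phi$ on $V$ takes the value $\int_{\Gm\backslash D}\Phi(\om)$ on the class of a $2n$-form $\om$.

Let $\Omega_\rd(V)$ be the complex of invariant forms that satisfy $\sigma(\nabla^l\om)=O(e^{-N\beta})$ on the Dirichlet fundamental domain centered at $0$, for all $l$, all $N$ and all continuous seminorms $\sigma$.

\begin{lem}\label{lem-Borel}
Let $V$ be moderate. There is a continuous operator $I$ of degree $-1$ on $\Omega_\rd(V)$ that preserves $\Omega_c(V)$, such that $1-dI-Id$ takes its values in the forms supported in $\{\beta\le R+1\}$. Hence $\Omega_\rd(V)$ computes $H^*_p(\Gm;V)$. The same holds for the trivial group with the height function $\ell$.
\end{lem}

\begin{proof}
Let $F_t$ be the flow of $\nabla\beta$. It commutes with $\Gm$ and has bounded speed. By Gronwall's lemma its derivatives of order $l$ are $O(e^{C_lt})$. If $\beta(x)\ge R$ and $t\ge0$, then $\beta(F_tx)\ge\beta(x)+c^2t$. Since $V$ is moderate, each $\om\in\Omega_\rd(V)$ satisfies
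\[ \sigma\bigl(\nabla^l\om(x)\bigr)=O\bigl(e^{2Ad(0,x)-N\beta(x)}\bigr) \]
on all of $D$, with $A$ depending only on $\sigma$. So on $\{\beta>R\}$ the integral
\[ I_0\,\om=-\int_0^\infty F_t^*(\iota_{\nabla\beta}\,\om)\,dt \]
converges with all derivatives, and is rapidly decreasing. Cartan's formula gives $dI_0+I_0d=1$ there. We take $I=\chi(\beta)I_0$, where $\chi$ is smooth, vanishes near $(-\infty,R]$ and equals $1$ on $[R+1,\infty)$. It preserves $\Omega_c(V)$, because $\beta$ increases along the flow.
\end{proof}

\rmrk{Eichler and Knopp cocycles}
Evaluation at $z$ is a holomorphic function of $z$ with values in $\cD$. Each of its seminorms is $O(e^{Nd(0,z)})$ for some $N$, and so are those of its derivatives. Hence for $f\in M(j)$ the form $\om_f$ in \eqref{omf} is closed and invariant, and defines a class in $H^n(\Gm;\cD)$. If $f\in S(j)$ it lies in $\Omega^n_\rd(\cD)$, and defines a class $[\om_f]\in H^n_p(\Gm;\cD)$. The conjugate form gives a class in $H^n_p(\Gm;\overline\cD)$.

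\section{Cup product of modular cocycles}\label{sect-cp}

Let $f_1\in M(j_1)$ and $f_2\in S(j_2)$. By Lemma~\ref{lem-Borel} the class of $\overline{\om_{f_2}}$ is represented by the form $\overline{\om_{f_2}}-dI\overline{\om_{f_2}}$, which has compact support modulo $\Gm$. The exterior product of $\om_{f_1}$ with this form represents the cup product
\[ \cp(f_1,f_2)\in H^{2n}_p(\Gm;\cD_{12}). \]

\begin{proof}[Proof of part ii) of Theorem~\ref{thm-cup}]
The form $\om_{f_1}\wedge I\overline{\om_{f_2}}$ is rapidly decreasing. So in $\Omega_\rd(\cD_{12})$ the cup product is also represented by $\om_{f_1}\wedge\overline{\om_{f_2}}$. By Stokes' theorem the integral over $\Gm\backslash D$ of the derivative of a rapidly decreasing scalar form is zero. The value of $\om_{f_1}\wedge\overline{\om_{f_2}}$ on $\Phi$ is the integrand in \eqref{Hab}.
\end{proof}

\rmrk{Petersson scalar product}
If $j_1=j_2$ has weight $r$, then $h^{r-p}(z,w)$ is an automorphic kernel, by \eqref{htr} and \eqref{hbound}. We obtain Haberland's formula on $D$:
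\begin{equation}\label{Pet}
[h^{r-p},\cp(f_1,f_2)]=\int_{\Gm\backslash D}f_1\,\overline{f_2}\;h^r\,\frac{dz\wedge d\bar z}{h^p}.
\end{equation}

\begin{proof}[Proof of part iii) of Theorem~\ref{thm-cup}]
We view an element of $M(j_1)\otimes\overline{S(j_2)}$ as a function $F(z,w)=\sum_lf_{1,l}(z)\overline{f_{2,l}(w)}$, and suppose that its cup product is zero. For a polynomial $Q$ put
\[ \Phi_0(z,w)=Q(z,\bar w)\,h^N(z,w),\qquad\Phi=\sum_{\gm\in\Gm}\Phi_0|\gm . \]
By \eqref{htr} the term $\Phi_0|\gm$ is $O\bigl(|a^{N+k_1}(\gm,z)\,a^{N+k_2}(\gm,w)|\bigr)$. On each irreducible factor, \eqref{hg} and \eqref{hbound} give
\[ |a^1(\gm,z)|^2=\frac{h(\gm z)}{h(z)}=O\bigl(h(\gm0)\,h(z)^{-2C}\bigr). \]
The number of $\gm$ with $d(0,\gm0)\le T$ grows at most exponentially in $T$. So if $N$ is large, independently of $Q$, the series converges and $\Phi\in\cK$. We also take $N$ so large that $F(z,z)h^N(z)$ is bounded. Unfolding \eqref{Hab} gives
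\[ \int_DF(z,z)\,h^N(z)\,Q(z,\bar z)\;dz\wedge d\bar z=0 \]
for all $Q$. By the Weierstrass approximation theorem $F(z,z)=0$. A holomorphic function on $D\times D^-$ that vanishes on the diagonal is zero.
\end{proof}

\section{Duality theorem}\label{sect-dual}

We treat the two modules together. Let $Y$ be $D$ or $D\times D^-$, of complex dimension $e=n$ or $e=2n$. Let $\cP_Y$ and $\cD_Y$ be the modules $\cP$, $\cD$ or $\cP_{12}$, $\cD_{12}$, respectively. We regard the elements of $\cP_Y$ as sections of a Hermitian line bundle $L^*$ on $Y$, with pointwise norm
\[ |\ph(z)|\,h^{k/2}(z),\qquad\text{respectively}\qquad|\Phi(z,w)|\,h^{k_1/2}(z)\,h^{k_2/2}(w). \]
This bundle is homogeneous, and $\Gm$ acts on it isometrically. Let $L$ be the dual bundle.

For $\Lambda=\{1\}$ or $\Lambda=\Gm$, let $\cS^q_\Lambda$ be the space of smooth $\Lambda$-invariant $L$-valued $(e,q)$-forms on $Y$ that are $O\bigl(\exp(-Nd(y,\Lambda0))\bigr)$ for all $N$, together with all their derivatives. The spaces $\cS^q_1$ are moderate Fr\'echet $\Gm$-modules. If $Y=D$, the cohomology of $(\cS^\bullet_\Gm,\db)$ is $H^*_\rd(j)$.

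\begin{thm}[Duality theorem]\label{thm-dual}
Suppose that $\Lambda=\{1\}$, or that $\Lambda=\Gm$ and $Y=D\times D^-$. Then the sequence
\[ 0\longrightarrow\cS^0_\Lambda\xrightarrow{\ \db\ }\cS^1_\Lambda\xrightarrow{\ \db\ }\cdots\xrightarrow{\ \db\ }\cS^e_\Lambda\longrightarrow(\cP_Y^\Lambda)'\longrightarrow0 \]
is exact. The last map sends $\alpha$ to the linear form $\ph\mapsto\int_{\Lambda\backslash Y}\ph\,\alpha$.
\end{thm}

The proof is in Section~\ref{sect-proof}. We use the case $\Lambda=\{1\}$ as a resolution of $\cD_Y$, and the case $\Lambda=\Gm$ to identify the coinvariants.

\section{Coinvariants and the Eichler isomorphism}\label{sect-coinv}

\subsection{Comparison with Dolbeault cohomology}
Let $\cT$ be the total complex of $\Omega^i_\rd(\cS^q_1)$, graded by $i+q$. We use the variables $(x,y)\in D\times Y$, and denote by $z\in D$ the first coordinate of $y$. The elements of $\cT$ are the $\Gm$-invariant $L$-valued forms on $D\times Y$ that are divisible by the holomorphic volume form of $Y$, and decrease rapidly, with all derivatives, in the distance to the orbit of $(0,0)$. This distance is comparable to
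\begin{equation}\label{dist}
d(y,\Gm0)+d(x,z).
\end{equation}
The differential of $\cT$ is the exterior derivative. Integration over $y$ against elements of $\cP_Y$, and integration over $x$, give chain maps (with the usual signs)
\[ \Omega_\rd^{\bullet-e}(\cD_Y)\ \xleftarrow{\ \int_y\ }\ \cT^\bullet\ \xrightarrow{\ \int_x\ }\ \cS_\Gm^{\bullet-2n}. \]

\begin{prop}\label{prop-comp}
Both maps induce isomorphisms in cohomology. Hence
\[ H^i_p(\Gm;\cD_Y)\cong H^{i+e-2n}(\cS^\bullet_\Gm). \]
\end{prop}

\begin{proof}
\emph{Integration over $y$.} Smooth functions can be lifted through surjections of Fr\'echet spaces, since spaces of smooth functions are nuclear. With a partition of unity it follows that $V\mapsto\Omega^i_c(V)$ is an exact functor on Fr\'echet $\Gm$-modules. We apply it to the resolution $\cS^\bullet_1\to\cD_Y$ in Theorem~\ref{thm-dual}. This proves the statement with $\Omega_c$ in place of $\Omega_\rd$. Lemma~\ref{lem-Borel}, applied to $\cD_Y$ and to each $\cS^q_1$, allows us to pass to $\Omega_\rd$.

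\emph{Integration over $x$.} Let $\mathcal R$ be the complex of rapidly decreasing scalar forms on $D$. It is a Fr\'echet space on which $G$ acts smoothly. By Lemma~\ref{lem-Borel} for the trivial group, the identity of $\mathcal R$ is continuously homotopic to a map into the forms supported in a fixed compact set. The Poincar\'e lemma with compact supports on $D\cong\RR^{2n}$ is given by explicit integral operators \cite[\S4]{BT}. Together they yield a continuous operator $H$ on $\mathcal R$ such that
\[ dH+Hd=1-\mu\int_D, \]
where $\mu$ is a $2n$-form with compact support and integral $1$. After averaging over $K$ we may assume that $H$ commutes with $K$ and that $\mu$ is $K$-invariant. For $z=g0$ we put $H_z=gHg^{-1}$ and $\mu_z=g\mu$.

Fix $q$, and let $\theta\in\Omega_\rd(\cS^q_1)$. We apply $H_z$ to $\theta(\cdot,y)$. The result is again $\Gm$-invariant. To estimate it near a point $y_0$, we translate by an element of $G$ that moves the first coordinate of $y_0$ to $0$. By \eqref{dist}, the condition on $\theta$ then says that $y\mapsto\theta(\cdot,y)$ is a smooth $\mathcal R$-valued map on a unit ball, all of whose derivatives are $O\bigl(\exp(-Nd(y_0,\Gm0))\bigr)$ in each seminorm. Since $H$ is continuous and $G$ acts smoothly, $H_z$ preserves this condition. For the same reason $\alpha\mapsto\mu_z\wedge\alpha$ maps $\cS^q_\Gm$ into $\Omega_\rd^{2n}(\cS^q_1)$.

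So for each $q$ the map $\int_x$ is a homotopy equivalence from $\Omega^\bullet_\rd(\cS^q_1)$ to the space $\cS^q_\Gm$, placed in degree $2n$. The double complex is bounded, and the proposition follows.
\end{proof}

\subsection{The mixed module}

\begin{proof}[Proof of part i) of Theorem~\ref{thm-cup}]
Take $Y=D\times D^-$. Proposition~\ref{prop-comp} gives $H^i_p(\Gm;\cD_{12})\cong H^i(\cS^\bullet_\Gm)$. By Theorem~\ref{thm-dual} this group is zero for $i\ne2n$, and is $\cK'$ for $i=2n$. A class in degree $2n$ comes from a form $\theta$ of top degree on $D\times Y$. By Fubini's theorem, both its pairing with $\Phi\in\cK$ and the value at $\Phi$ of its image in $\cK'$ are equal to $\int_{\Gm\backslash(D\times Y)}\Phi\,\theta$. So the isomorphism is the pairing with $\cK$.
\end{proof}

\subsection{The Eichler isomorphism}

\begin{proof}[Proof of Theorem~\ref{thm-Ei}]
Take $Y=D$. Proposition~\ref{prop-comp} gives the statements on all degrees, and in particular an isomorphism $\Theta:S(j)\to H^n_p(\Gm;\cD)$. We have to compare $\Theta$ with the Eichler cocycle.

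The Levi-Civita connection determines a $G$-invariant Thom form on the tangent bundle of $D$, supported in the unit disk bundle \cite{MQ}. The exponential map at $z$ carries it to a closed $G$-invariant $2n$-form $\tau(x,z)$ on $D\times D$, supported in $\{d(x,z)\le1\}$, with $\int_x\tau=1$. For $f\in S(j)$ the form $f(z)\,dz\wedge\tau$ is a cocycle in $\cT$, and its integral over $x$ is $\pm f\,dz$. So $\Theta(f)$ is represented by the $\cD$-valued form
\[ \ph\longmapsto\pm U(f\ph\,dz),\qquad U\alpha=\int_z\alpha(z)\wedge\tau(x,z). \]

The operator $U$ sends holomorphic $n$-forms to smooth $n$-forms. It is continuous and commutes with $G$. The rotations $z\mapsto e^{i\vartheta}z$ belong to $K$. On the holomorphic $n$-forms with homogeneous coefficient of degree $l$ they act by $e^{i(n+l)\vartheta}$. On the complex $n$-covectors at $0$ they act by characters $e^{il'\vartheta}$ with $l'\le n$, and $l'=n$ occurs only on $\CC\,dz$. Therefore $(U\alpha)(0)=c\,\alpha(0)$ for some constant $c$, and by equivariance $U\alpha=c\,\alpha$. Thus $\Theta(f)=\pm c\,[\om_f]$. Since $\Theta$ is bijective, either both spaces are zero or $c\ne0$. In both cases $f\mapsto[\om_f]$ is bijective.
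\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-Kn}]
The spaces $H^q_\rd(j)$ have finite dimension. For cocompact $\Gm$ this is Hodge theory. In the arithmetic case we may pass to a neat normal subgroup of finite index. Harris \cite[\S2.4]{Har} proved that the complex of rapidly decreasing $(0,q)$-forms with values in an automorphic bundle computes the coherent cohomology of its subcanonical extension to a smooth toroidal compactification. This cohomology has finite dimension.

The set $\{\beta\le R+1\}$ is a contractible manifold with boundary, on which $\Gm$ acts cocompactly and with finite stabilizers. So $H_*(\Gm;\cD)$ is computed by a finite complex of direct summands of finite powers of $\cD$. By \eqref{PD} and Theorem~\ref{thm-Ei} its homology in degree $q$ is $H_\rd^{n-q}(j)$. Since this has finite dimension, the differentials have closed range. By Montel's theorem $\cP$ is an inductive limit of Banach spaces with compact inclusions, so $\cD'=\cP$. The dual complex therefore computes $H^*(\Gm;\cP)$, and $H^q(\Gm;\cP)$ is dual to $H_q(\Gm;\cD)$.

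In particular the cup product makes $H^n(\Gm;\cP)$ dual to $H^n_p(\Gm;\cD)\cong S(j)$. The kernel $h^{r-p}$ gives an equivariant map $\overline\cD\to\cP$. It sends $\overline{\om_f}$ to $\overline{f(w)}\,h^{r-p}(\cdot,w)\,d\bar w$, which for $n=1$ is the form used by Knopp. By \eqref{Pet} the pairing of these classes with the Eichler classes is a non-zero multiple of the Petersson scalar product, which is non-degenerate.
\end{proof}

\section{Cup product and Rankin--Selberg integrals}\label{sect-RS}

\subsection{Maass forms as kernels}
The group $\tilde G$ acts on functions on $D$ by
\[ (u|g)(z)=a^{k_1}(g,z)\,\overline{a^{k_2}(g,z)}\;u(gz), \]
and in the same way on functions of $(z,w)$. A \emph{Maass form of type} $(j_1,j_2)$ is a smooth function $u$ on $D$ with the following properties:
\begin{enumerate}
\item[a)] $(j_1J)(\gm,z)\,\overline{(j_2J)(\gm,z)}\,u(\gm z)=u(z)$ for $\gm\in\Gm$;
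\item[b)] $u=O(h^{-N_0})$ for some $N_0$;
\item[c)] $u$ is an eigenfunction of all differential operators that commute with the action of $\tilde G$.
\end{enumerate}
Up to a power of $h$, these are the automorphic eigenfunctions of weight $r_2-r_1$ and moderate growth. They include the Eisenstein series of that weight at all points where these are holomorphic.

\begin{proof}[Proof of part iv) of Theorem~\ref{thm-cup}]
Uniqueness is clear, since a kernel is determined by its restriction to the diagonal. Let $u\ne0$. For large $N$ we put $dm_N=h^{N+k_1+k_2-p}\,dV$, where $dV$ is Lebesgue measure, and
\[ B_Nu(z,w)=h^N(z,w)\int_Dh^{-N-k_1}(z,\zeta)\;h^{-N-k_2}(\zeta,w)\;u(\zeta)\;dm_N(\zeta). \]
By b) the measure $u\,dm_N$ is finite. So \eqref{hbound} shows that $B_Nu\in\cP_{12}$. By \eqref{htr} and the invariance of $h^{-p}dV$, the operator $B_N$ commutes with $\tilde G$. The action of $\gm\in\Gm$ differs from that of a lift to $\tilde G$ by a constant factor. Hence $B_Nu\in\cK$.

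It remains to see that $B_Nu(z,z)$ is a non-zero multiple of $u(z)$. We use Selberg's argument \cite{Se}. A $K$-invariant function with the same eigenvalues as $u$ is real-analytic, because the Laplace operator is elliptic. Its Taylor series is determined by its value at $0$, because each $K$-invariant derivative at $0$ comes from an invariant differential operator. So the rotation average of $u|g$ is $(u|g)(0)\,\phi$, for one function $\phi$ with $\phi(0)=1$ and $\phi=O(h^{-N_0})$. This gives
\[ B_N(u|g)(0,0)=b_N\,(u|g)(0),\qquad b_N=\int_D\phi\;dm_N, \]
for all $g\in\tilde G$. Hence $B_Nu(z,z)=b_N\,u(z)$. The function $h$ has its only maximum at $0$, so $b_N/m_N(D)\to1$ as $N\to\infty$. For large $N$ we can take $\Phi_u=b_N^{-1}B_Nu$.
\end{proof}

Combination with \eqref{Hab} gives, for every Maass form $u$ of type $(j_1,j_2)$,
\begin{equation}\label{triple}
[\Phi_u,\cp(f_1,f_2)]=\int_{\Gm\backslash D}f_1\,\overline{f_2}\;u\;dz\wedge d\bar z .
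\end{equation}

\subsection{The modular group}
Let $\Gm=\mathrm{PSL}_2(\ZZ)$. We compare our results with \cite{BC}.

\rmrk{The modules}
On the unit disk $\cP$ consists of the power series whose coefficients grow at most polynomially. So $\lambda\in\cD$ is given by an arbitrary rapidly decreasing sequence $\lambda(z^l)$. We have
\[ \lambda\bigl((1-z\bar t\,)^{r-2}\bigr)=\sum_{l\ge0}\frac{(2-r)_l}{l!}\,\lambda(z^l)\,\bar t^{\,l}. \]
If $r\notin\ZZ_{\ge2}$ the factors $(2-r)_l/l!$ are non-zero and of size $l^{1-r}$. This identifies $\cD$ with the antiholomorphic functions that are smooth up to the boundary; compare the duality theorem in \cite{BC}. After the Cayley transform, $\cD$ becomes ${}^-\cD^\infty_{v,2-r}$, and the periods of $\om_f$ and $\overline{\om_f}$ become the cocycles $c_f$ and $c_f^K$ of \cite{BC}. We continue on the upper half-plane.

\rmrk{The cup product}
With $\rho=e^{\pi i/3}$, the cup product is represented in \cite{BC} by the single tensor
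\begin{equation}\label{rep}
\int_{\rho-1}^{\rho}\om_{f_1}\ \otimes\ \int_i^\infty\overline{\om_{f_2}} .
\end{equation}

\begin{prop}\label{prop-mod}
For $f_1\in M(j_1)$, $f_2\in S(j_2)$ and $\Phi\in\cK$
\[ \int_{z=\rho-1}^{\rho}\int_{w=i}^{\infty}f_1(z)\,\overline{f_2(w)}\,\Phi(z,w)\;d\bar w\,dz
=-2i\int_{\Gm\backslash\mathfrak H}f_1(z)\,\overline{f_2(z)}\,\Phi(z,z)\;dx\,dy . \]
Hence \eqref{rep} represents $\cp(f_1,f_2)$.
\end{prop}

\begin{proof}
We follow Haberland's method. Put $\Psi(z)=\int_z^\infty\overline{f_2(w)}\,\Phi(z,w)\,d\bar w$. The form $f_1\Psi\,dz$ is invariant under $z\mapsto z+1$ and decays exponentially at the cusp. Its exterior derivative is $f_1\overline{f_2}\,\Phi(z,z)\,dz\wedge d\bar z$. By Stokes' theorem on the standard fundamental domain, the right hand side equals $\int_{\rho-1}^\rho f_1\Psi\,dz$.

We split the inner integral as $\int_z^i+\int_i^\infty$. The transformation $z\mapsto-1/z$, applied to both variables, preserves the integrand, fixes $i$ and reverses the arc from $\rho-1$ to $\rho$. So the first part is equal to its own negative, and vanishes. The last statement follows from parts i) and ii) of Theorem~\ref{thm-cup}.
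\end{proof}

\begin{cor}
For $r_1,r_2\in\RR\smallsetminus\ZZ_{\ge2}$ the cup product $C_{EK}$ of \cite{BC} is injective on $M_{r_1}(v_1)\otimes\overline{S_{r_2}(v_2)}$.
\end{cor}

\begin{proof}
A coinvariant that is trivial in the algebraic tensor product is trivial in $\cD_{12}$. Now use Proposition~\ref{prop-mod} and part iii) of Theorem~\ref{thm-cup}.
\end{proof}

\rmrk{Example}
Let $f_l=\sum_\mu a_l(\mu)\,e^{2\pi i\mu z}$, for $l=1,2$, have the same weight $r$ and the same multiplier system. Let $\Phi_s$ be the kernel that extends $y^{r-2}E(z,s)$, where $E(z,s)=y^s+\cdots$ is the Eisenstein series of weight $0$. Unfolding \eqref{triple} gives, for large $\mathrm{Re}\,s$,
\[ [\Phi_s,\cp(f_1,f_2)]=-2i\;\Gamma(s+r-1)\sum_{\mu>0}\frac{a_1(\mu)\,\overline{a_2(\mu)}}{(4\pi\mu)^{s+r-1}} . \]
At all other $s$ where $E(z,s)$ is holomorphic, the left hand side is the meromorphic continuation of this series. So the tensor \eqref{rep} determines the whole Rankin--Selberg $L$-function, also in integral weights.

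\section{Proof of the duality theorem}\label{sect-proof}

We may assume that $\Lambda$ is torsion-free, by passing to a normal subgroup of finite index and taking invariants afterwards. Then $Z=\Lambda\backslash Y$ is a complete K\"ahler manifold. Let $\om_Y$ be its K\"ahler form.

\subsection{The weight function}
For $\Lambda=\{1\}$ we put $\psi=\ell(z)$, respectively $\psi=\ell(z)+\ell(w)$. In the other case we put
\[ \psi(z,w)=\delta(z,w)+\varepsilon\,\beta(z) \]
with a small $\varepsilon>0$. In all cases $\psi\ge0$ is $\Lambda$-invariant, its derivatives of positive order are bounded by Lemma~\ref{lem-delta}, and
\begin{equation}\label{psi}
1+\psi(y)\asymp1+d(y,\Lambda0),\qquad i\partial\db\psi\ge c\,\om_Y .
\end{equation}
We check this in the last case. The first relation holds because $d(y,\Gm0)\asymp d(z,w)+d(z,\Gm0)$. For the second, note that $\log|h(z,w)|^2$ is pluriharmonic on $D\times D^-$. So $i\partial\db\delta=i\partial\db(\ell(z)+\ell(w))$ is an invariant K\"ahler form, while $i\partial\db\beta$ is bounded.

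\subsection{Weighted spaces}
Let $W^q_N$ be the Fr\'echet space of smooth $L$-valued $(e,q)$-forms $\alpha$ on $Z$ such that $\exp(N\psi)\,\nabla^l\alpha$ is square integrable for all $l$. We put $W_N^{-1}=0$. Cutting off by functions of $\psi$ shows that the forms with compact support are dense in $W^q_N$. Let $A_N$ be the Hilbert space of holomorphic sections $\ph$ of $L^*$ on $Z$ such that $\exp(-N\psi)\,\ph$ is square integrable.

The volume of balls in $Y$ grows at most exponentially. The unit ball around $y$ maps to $Z$ with multiplicity $O\bigl(\exp(Cd(y,\Lambda0))\bigr)$. So Sobolev's inequality on unit balls in $Y$, together with \eqref{psi}, gives
\begin{equation}\label{lims}
\cS^q_\Lambda=\bigcap_NW^q_N,\qquad\cP_Y^\Lambda=\bigcup_NA_N .
\end{equation}
It also shows that a linear form on $\cP_Y^\Lambda$ is continuous if and only if it is continuous on each $A_N$.

\begin{lem}\label{lem-L2}
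Let $N$ be large, and $\alpha\in W^q_N$. Suppose that $q<e$ and $\db\alpha=0$, or that $q=e$ and $\int_Z\ph\,\alpha=0$ for all $\ph\in A_N$. Then $\alpha\in\db W^{q-1}_N$.
\end{lem}

\begin{proof}
We view $\alpha$ as a $(0,q)$-form with values in the product of $L$ and the canonical bundle, and multiply the metric of this line bundle by $\exp(2N\psi)$. The original curvature is bounded. So by \eqref{psi} the new curvature form is at most $-\om_Y$ if $N$ is large. On a complete K\"ahler manifold the Bochner--Kodaira--Nakano inequality then gives
\[ \|\db\eta\|^2+\|\db^*\eta\|^2\ge\|\eta\|^2 \]
for all $(0,q')$-forms $\eta$ with $q'<e$ in the domains of $\db$ and $\db^*$; see \cite{AV} or \cite[Chapters VII, VIII]{De}. Hence the $L^2$-complex is exact in degrees less than $e$, and in degree $e$ the range of $\db$ is closed. The orthogonal complement of this range corresponds to $A_N$ under the conjugate linear star operator. So $\alpha=0$ if $q=0$, and otherwise $\alpha=\db\eta$ with $\eta$ square integrable.

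We choose $\eta$ of minimal norm. Then $(\db+\db^*)\eta=\alpha$. This is an elliptic system, which differs from a homogeneous one by a term of order zero made from $\nabla\psi$. So there are interior estimates
\[ \int_{B(y,1)}|\nabla^l\eta|^2\le C_{l,N}\int_{B(y,2)}\Bigl(|\eta|^2+\sum_{l'<l}|\nabla^{l'}\alpha|^2\Bigr) \]
on balls in $Y$, uniformly in $y$. We multiply by $\exp(2N\psi(y))$, which varies by a bounded factor on such balls, and integrate over $y\in Z$. For invariant functions $F\geq0$ we have $\int_Z\int_{B(y,t)}F=\mathrm{vol}\,B(0,t)\int_ZF$. It follows that $\eta\in W^{q-1}_N$.
\end{proof}

\subsection{Passage to the limit}

\begin{lem}\label{lem-ML}
Suppose that $\eta_N\in W^q_N$ and $\eta_{N+1}-\eta_N\in\db W^{q-1}_N$ for all large $N$. Then there are forms $\xi_N$ with compact support such that $\eta_N+\db\xi_N$ converges in every $W^q_{N_0}$ to an element of $\cS^q_\Lambda$.
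\end{lem}

\begin{proof}
By the density of the forms with compact support we can choose the $\xi_N$ one after another, such that the difference of the $(N+1)$-st and the $N$-th term has its derivatives of order at most $N$ of norm at most $2^{-N}$, for the weight $\exp(N\psi)$. The norms increase with $N$. So the sequence converges in each $W^q_{N_0}$, and we apply \eqref{lims}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-dual}]
The sequence is a complex, by Stokes' theorem. Let $\alpha\in\cS^q_\Lambda$ be mapped to zero. If $q=0$, then $\alpha=0$ by Lemma~\ref{lem-L2}. If $q>0$, that lemma gives $\eta_N\in W^{q-1}_N$ with $\db\eta_N=\alpha$. The differences $\eta_{N+1}-\eta_N$ are closed and have degree less than $e$, so they lie in $\db W^{q-2}_N$. Lemma~\ref{lem-ML} gives $\eta\in\cS^{q-1}_\Lambda$ with $\db\eta=\alpha$.

Finally, let $\lambda$ be a continuous linear form on $\cP_Y^\Lambda$. On $A_N$ it is the scalar product with an element of $A_N$. The star operator turns this element into a form $\alpha_N$ with
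\[ \lambda(\ph)=\int_Z\ph\,\alpha_N\qquad(\ph\in A_N). \]
By Cauchy's estimates, integrated over $Z$ as above, and the bounds on the derivatives of $\psi$, we have $\alpha_N\in W^e_N$. The form $\alpha_{N+1}-\alpha_N$ annihilates $A_N$, so by Lemma~\ref{lem-L2} it lies in $\db W^{e-1}_N$. Forms $\db\xi$ with $\xi$ of compact support annihilate all holomorphic sections. Hence the limit $\alpha\in\cS^e_\Lambda$ provided by Lemma~\ref{lem-ML} represents $\lambda$ on every $A_N$, and therefore on $\cP_Y^\Lambda$.
\end{proof}

\end{document}
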